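\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\T{{\bf T}}
\def\cA{{\mathcal A}}
\def\cM{{\mathcal M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{On the Generalized Hodge Conjecture\\ for the Powers of a Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth complex projective variety with total Betti number $b$. We prove that the generalized Hodge conjecture for the single power $X^N$, where $N=2b^{2b+3}$, implies the conjecture for all powers of $X$. The proof rests on an unconditional finite generation theorem for the effective Tate twists in the tensor powers of a Hodge structure, in which the order of growth $b^{O(b)}$ is optimal.
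\end{abstract}

\section{Introduction}

For a smooth complex projective variety $X$, the K\"unneth formula determines the Hodge structure of every power $X^m$ from that of $X$. The geometry of the powers is less easy to control: on a high power, Hodge theory may predict subvarieties which cannot be obtained from the lower powers in any evident way. One can ask whether such predictions keep appearing forever, or whether from some point on they all follow from the earlier ones.

To make this precise, say that a sub-Hodge structure $L\subset H^k(X,\Q)$ has \emph{Hodge coniveau at least $c$} if $L^{p,q}=0$ for $p<c$. Say that it is \emph{supported in codimension $c$} if it vanishes on the complement of a closed algebraic subset of codimension at least $c$. The second property implies the first, and Grothendieck \cite{Gr} predicted the converse.

\begin{conj}[Generalized Hodge conjecture for $X$]\label{GHC}
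For all $k$ and $c$, every sub-Hodge structure of $H^k(X,\Q)$ of Hodge coniveau at least $c$ is supported in codimension $c$.
\end{conj}

Taking $k=2c$ gives the usual Hodge conjecture.

For the usual Hodge conjecture, a non-effective answer to our question belongs to the folklore of motives: the Mumford--Tate group is the stabilizer of finitely many tensors \cite[Proposition 3.1]{De2}, so that finitely many Hodge classes control all the others. For Tate classes on the powers of an abelian variety over a finite field, Zarhin \cite{Za} proved generation in bounded codimension, and Dupuy, Kedlaya and Zureick-Brown \cite{DKZ} made the bound explicit.

For Conjecture \ref{GHC}, the results on all powers that we know of concern particular Mumford--Tate groups. Many abelian varieties have been treated by examining the highest weights in their cohomology, see \cite{Ab1} \cite{Vi}. Hazama \cite{Ha} and Abdulali \cite{Ab2} reduced the case of CM abelian varieties to the usual Hodge conjecture for that class, which is the subject of the recent preprint \cite{O1}. According to \cite{O2}, the conjecture for all powers of a K3 surface follows from the algebraicity of its Kuga--Satake correspondence. The reductions in \cite{Ab1} \cite{Ab2} \cite{Ha} realize the relevant Tate twists in abelian varieties, and this is not always possible, even when $X$ is itself abelian \cite{Ab3}.

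Surfaces already show the difficulty.

\medskip
\textbf{Example.} Let $X$ be a surface of geometric genus $p$, and let $U\subset H^2(X,\Q)$ be the transcendental part. For $p\leq k\leq \dim U-p$, the sub-Hodge structure $\bigwedge^kU\subset H^{2k}(X^k,\Q)$ has Hodge coniveau $k-p$. Although Conjecture \ref{GHC} is known for $X$, a new problem appears on $X^{p+1}$; it is the cohomological side of a conjecture of Voisin \cite{Vo}. Moreover, solving this problem and taking products would only give a support of codimension $\lfloor k/(p+1)\rfloor$ for $\bigwedge^kU$.
\medskip

The point of this paper is that such problems are governed by a polyhedral cone whose complexity depends only on the total Betti number $b=\dim H^*(X,\Q)$. The coniveau of a rational Hodge structure involves all the Galois conjugates of the Hodge cocharacter, so it is in general only a piecewise linear function of the highest weight. However:

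\medskip
\textbf{Observation (Lemma \ref{cone}).} The highest weights of the effective representations of the Mumford--Tate group are described by finitely many linear inequalities in $b$ variables, with integer coefficients of absolute value less than $b$.
\medskip

This leads to the following

\medskip
\textbf{Question.} Is there an integer $N$, depending only on $b$, such that Conjecture \ref{GHC} for $X^N$ implies Conjecture \ref{GHC} for all powers of $X$?
\medskip

We answer it positively, with no restriction on the Mumford--Tate group. Following Arapura \cite{Ar}, a smooth projective variety is called \emph{motivated by $X$} if its cohomology is spanned by the images of algebraic correspondences from the powers of $X$.

\begin{thm}[=Theorem \ref{main}]\label{main0}
Let $X$ be a connected smooth complex projective variety with total Betti number $b$, and let $N=2b^{2b+3}$. If the generalized Hodge conjecture holds for $X^N$, then it holds for every power of $X$, and for every variety motivated by $X$.
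\end{thm}

In particular, the same power works for all members of a smooth projective family, however their Mumford--Tate groups jump. We stress that the theorem is a reduction: by itself it proves no new case of Conjecture \ref{GHC}. The Hodge-theoretic statements behind it are unconditional.

There are three steps in the proof:
\begin{itemize}
\item Theorem \ref{generation} builds every effective Tate twist, by tensor products, from those occurring in $X^{N/2}$;
\item Proposition \ref{stabilizer} shows that the Hodge classes on $X^N$ cut out the Mumford--Tate group;
\item Proposition \ref{HC} then makes all morphisms of Hodge structures between powers of $X$ algebraic, which allows us to transport supports from one power to another.
\end{itemize}

The paper is organized as follows. In \S2 we collect what we need on supports and on Mumford--Tate groups. In \S3 we prove the finite generation theorem, and we show that its bound $b^{2b+3}$ cannot be replaced by $b^{\delta b}$ for any $\delta<1/4$. In \S4 we prove the main theorem. Finally, \S5 contains an explicit example and a consequence for geometric realizations.

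\section{Generalities on Coniveau and Mumford--Tate Groups}

Cohomology has rational coefficients. By a \emph{Hodge structure} we mean a finite direct sum of polarizable pure rational Hodge structures; these form a semisimple category. The Tate structure $\Q(-1)$ has type $(1,1)$. A Hodge structure is \emph{effective} if all its types $(p,q)$ satisfy $p,q\geq0$. Thus $L$ has Hodge coniveau at least $c$ exactly when $L(c)$ is effective.

For equidimensional smooth projective varieties $Y$ and $Z$, a map $H^*(Y)(i)\to H^*(Z)(j)$ is called \emph{algebraic} if it is induced by a cycle in $\CH^{\dim Y+j-i}(Y\times Z)_\Q$. Algebraic maps are morphisms of Hodge structures, and they are stable under composition and tensor product. We use the same word for matrices of such maps. The next lemma is well known (see \cite{Gr}).

\begin{lemma}[Supports and correspondences]\label{support}
Let $Z$ be a connected smooth projective variety and $c\geq0$.
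\begin{itemize}
\item[(i)] A sub-Hodge structure $L\subset H^k(Z)$ is supported in codimension $c$ if and only if it lies in the image of an algebraic map $H^*(Y)(-c)\to H^*(Z)$ for some $Y$.
\item[(ii)] Conjecture \ref{GHC} for a product $Z\times Z'$ implies Conjecture \ref{GHC} for $Z$. The same holds for the usual Hodge conjecture.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We may assume $L\neq0$. Enlarge a support of $L$ to a closed subset of pure codimension $c$, and let $Y$ be a resolution of it. Then $L$ lies in the image of the Gysin map, by \cite[Corollaire 8.2.8]{De1}. Conversely, a cycle in $\CH^{\dim Y+c}(Y\times Z)_\Q$ has dimension $\dim Z-c$, and the image of the induced map vanishes outside the projection of this cycle to $Z$.

(ii) Pull $L$ back to $Z\times Z'$, and restrict a support of the pull-back to $Z\times\{z'\}$ for a general point $z'$.
\end{proof}

From now on $H$ denotes a Hodge structure satisfying the following condition:

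\medskip
\noindent $(*)$ $H$ is effective of dimension $b$, it contains $\Q(0)$ and $\Q(-1)$, and all its types $(p,q)$ satisfy $p\leq b-1$.
\medskip

\noindent This holds for $H=H^*(X)$ when $X$ has dimension $n\geq1$, since the powers $1,h,\dots,h^n$ of an ample class give $n\leq b-1$. We put
$$\ell=b^{2b},\qquad M=b^{2b+3},\qquad \T^{r,s}=H^{\otimes r}\otimes (H^\vee)^{\otimes s}.$$

Let $\mu$ be the cocharacter of $\GL(H_\C)$ for which $z$ acts by $z^p$ on $H^{p,q}$. The \emph{Mumford--Tate group} $G$ is the smallest $\Q$-subgroup of $\GL(H)$ whose complexification contains the image of $\mu$. It is connected and reductive. Its representations over $\Q$ form the Tannakian category $\langle H\rangle$ of Hodge structures generated by $H$, and its invariants in $\T^{r,s}$ are the rational classes of type $(0,0)$; see \cite[\S3]{De2}.

Fix a maximal torus and a Borel subgroup $S\subset B\subset G_\C$, and write $V_\lambda$ for the irreducible complex representation of highest weight $\lambda$. We will often use the inclusion
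\begin{equation}\label{cartan}
V_{\lambda+\lambda'}\subset V_\lambda\otimes V_{\lambda'}.
\end{equation}
Choose a basis $e_1,\dots,e_b$ of $H_\C$ consisting of weight vectors, such that each $e_i$ lies in an irreducible subrepresentation $U_i$. Ordering the basis by decreasing values of a regular dominant cocharacter, we may assume that $B$ preserves the subspaces $\langle e_1,\dots,e_k\rangle$. Let $\chi_i$ be the weight of $e_i$. Since $H$ is faithful, every character of $S$ has the form
$$\lambda_a=a_1\chi_1+\dots+a_b\chi_b,\qquad a\in\Z^b.$$
We write $|a|=\sum_i|a_i|$.

\begin{defi}[Effective representations]
Let $\cM$ be the set of cocharacters of $S$ which are $G(\C)$-conjugate to $\sigma\mu$ for some $\sigma\in\Aut(\C)$. A complex representation of $G$ is \emph{effective} if every element of $\cM$ has only non-negative weights on it.
\end{defi}

\begin{rmk}\label{rational}
If $L$ is a representation defined over $\Q$, every element of $\cM$ has the same weights on $L_\C$ as $\mu$. Hence $L$ is an effective Hodge structure if and only if $L_\C$ is an effective representation. Moreover, the sum of all effective subrepresentations of $L_\C$ is stable under $\Aut(\C)$. It is therefore the complexification of an effective sub-Hodge structure of $L$.
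\end{rmk}

\begin{lemma}[Observation]\label{cone}\leavevmode
\begin{itemize}
\item[(i)] If $\theta$ is a coroot or an element of $\cM$, then $|\langle\chi_i,\theta\rangle|\leq b-1$ for all $i$. In particular $\cM$ is finite.
\item[(ii)] For $\lambda$ dominant, $V_\lambda$ is effective if and only if $\langle\lambda,\theta\rangle\geq0$ for all $\theta\in\cM$.
\item[(iii)] A character of $S$ which is orthogonal to $\cM$ is trivial.
\end{itemize}
\end{lemma}
\begin{proof}
For a coroot, (i) is the bound on the weights of a $b$-dimensional representation of $\SL_2$. For $\theta\in\cM$ it follows from $(*)$ and Remark \ref{rational}.

The set $\cM$ is stable under the Weyl group, and the weights of $V_\lambda$ lie in the convex hull of the Weyl orbit of $\lambda$. This proves (ii).

In (iii) we may assume that the character $\lambda$ is dominant. By the same convexity argument, all conjugates of all the $\sigma\mu$ act trivially on $V_\lambda$. The algebraic subgroup which they generate is stable under $\Aut(\C)$, hence defined over $\Q$, and it contains the image of $\mu$. So it is $G_\C$, and $\lambda=0$.
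\end{proof}

\section{Effective Tate Twists in Tensor Powers}

We need two estimates. The first is a standard quantitative form of Gordan's lemma (compare \cite[Chapter 16]{Sc}).

\begin{lemma}\label{gordan}
Let $C\subset\R^b$ be defined by finitely many homogeneous linear inequalities with integer coefficients of absolute value at most $b-1$. Then the monoid $C\cap\Z^b$ is generated by its elements $a$ with $|a|\leq\ell$.
\end{lemma}
\begin{proof}
Since $b\geq2$, the hypothesis is preserved when we intersect $C$ with an orthant. So we may assume that $C$ contains no line. Each extremal ray is then cut out by $b-1$ independent linear forms among the given ones. By Cramer's rule it contains a non-zero integer vector whose coordinates have absolute value at most
$$(b-1)!\,(b-1)^{b-1}\leq b^{2b-2}.$$
By Carath\'eodory's theorem, any $a\in C\cap\Z^b$ can be written as $\sum_k t_kv_k$, with $t_k\geq0$ and with at most $b$ of these vectors $v_k$. We have $|v_k|\leq b^{2b-1}$. The remainder $a'=a-\sum_k\lfloor t_k\rfloor v_k$ lies in $C\cap\Z^b$ and satisfies $|a'|\leq b^{2b}$.
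\end{proof}

A dominant weight of $\T^{r,s}_\C$ need not be the highest weight of one of its summands. The second estimate says how many more tensor factors are needed to remedy this.

\begin{lemma}[Translation]\label{translation}
There are an integer $d$ with $2d+\ell\leq M$ and a subrepresentation $V_\nu\subset\T^{d,0}_\C$ with the following properties.
\begin{itemize}
\item[(i)] Let $W\subset\T^{r,s}_\C$ be a subrepresentation, with $r+s\leq\ell$, and let $\eta$ be a weight of $W$. Then $\nu+\eta$ is dominant and $V_{\nu+\eta}$ occurs in $V_\nu\otimes W$.
\item[(ii)] If $\lambda_a$ is dominant and $|a|\leq\ell$, then $V_{\lambda_a}$ occurs in some $\T^{r,s}_\C$ with $r+s\leq M$.
\end{itemize}
\end{lemma}
\begin{proof}
The vector $e_1\wedge\dots\wedge e_k$ spans a $B$-stable line. Thus $\omega_k=\chi_1+\dots+\chi_k$ is dominant, and $V_{\omega_k}\subset H_\C^{\otimes k}$. Put $\nu_0=\omega_1+\dots+\omega_{b-1}$.

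We claim that $\langle\nu_0,\alpha^\vee\rangle\geq1$ for every simple root $\alpha$. Otherwise $\langle\omega_k,\alpha^\vee\rangle=0$ for all $k<b$, and the group $\SL_2$ attached to $\alpha$ fixes all the vectors $e_1\wedge\dots\wedge e_k$. It then preserves a complete flag in $H_\C$, so it acts trivially. This contradicts the faithfulness of $H$.

Take $\nu=\ell(b-1)\nu_0$ and $d=\ell\, b(b-1)^2/2$. By (\ref{cartan}) we have $V_\nu\subset H_\C^{\otimes d}$, and
$$2d+\ell=\ell\bigl(b(b-1)^2+1\bigr)\leq\ell b^3=M.$$

By Lemma \ref{cone}(i), every weight $\eta$ of $W$ satisfies $|\langle\eta,\alpha^\vee\rangle|\leq\ell(b-1)$. Hence all the $\nu+\eta$ are dominant. In this situation the Brauer--Klimyk formula \cite[\S24, Exercise 9]{Hu} reads
$$V_\nu\otimes W\simeq\bigoplus_\eta V_{\nu+\eta}^{\oplus\dim W_\eta},$$
which gives (i).

For (ii), note that $\lambda=\lambda_a$ is a weight of some $W=\T^{r,s}_\C$ with $r+s=|a|$. The inclusion $V_{\nu+\lambda}\subset V_\nu\otimes V_\lambda$ yields a non-zero map $V_\nu^\vee\otimes V_{\nu+\lambda}\to V_\lambda$. By (i), $V_\lambda$ therefore occurs in $V_\nu^\vee\otimes V_\nu\otimes W$, which involves at most $2d+\ell$ tensor factors.
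\end{proof}

We can now prove the finite generation statement. Say that $H$ is \emph{effectively generated in degree $m$} if every irreducible effective Hodge structure in $\langle H\rangle$ embeds in a tensor product
$$L_1(c_1)\otimes\dots\otimes L_t(c_t),$$
where each $L_i$ is a pure sub-Hodge structure of $H^{\otimes m}$ of Hodge coniveau at least $c_i\geq0$.

\begin{thm}[Finite generation]\label{generation}
Every Hodge structure $H$ satisfying $(*)$ is effectively generated in degree $M=b^{2b+3}$.
\end{thm}
\begin{proof}
For $c\geq0$, let $E_c$ be the largest effective sub-Hodge structure of $H^{\otimes M}(c)$. It vanishes for $c$ large. Put $E=\bigoplus_c E_c$.

Let $L$ be an irreducible effective object of $\langle H\rangle$, and choose a summand $V_\lambda$ of $L_\C$. Consider the cone $C\subset\R^b$ defined by the inequalities
$$\sum_i a_i\langle\chi_i,\theta\rangle\geq0,$$
where $\theta$ runs through the simple coroots and the elements of $\cM$. By Lemma \ref{cone}(ii), its integer points are exactly the $a$ such that $\lambda_a$ is dominant and $V_{\lambda_a}$ is effective. By Lemma \ref{cone}(i), Lemma \ref{gordan} applies to $C$. We may thus write
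$$\lambda=\lambda_{a^{(1)}}+\dots+\lambda_{a^{(t)}},\qquad a^{(j)}\in C\cap\Z^b,\quad |a^{(j)}|\leq\ell,\quad t\geq1.$$

By Lemma \ref{translation}(ii), each $V_{\lambda_{a^{(j)}}}$ occurs in some $\T^{r,s}_\C$ with $r+s\leq M$. A polarization identifies the dual of the weight $k$ part of $H$ with the $k$-th Tate twist of this part. Since $H$ also contains $\Q(0)$, the structure $\T^{r,s}$ is a direct sum of sub-Hodge structures of various $H^{\otimes M}(c)$ with $c\geq0$. As $V_{\lambda_{a^{(j)}}}$ is effective, Remark \ref{rational} shows that it occurs in $E_\C$.

It follows from (\ref{cartan}) that $V_\lambda$ occurs in $E_\C^{\otimes t}$. Hence
$$\Hom_G(L,E^{\otimes t})\otimes\C\neq0.$$
Being irreducible, $L$ embeds in a tensor product of pure summands of the $E_c$, as required.
\end{proof}

The size of $M$ reflects a real phenomenon, which already occurs when $G$ is a torus.

\begin{prop}[Lower bound]\label{lower}
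Let $g\geq4$ be a power of $2$. There is a Hodge structure $H$ satisfying $(*)$, with $b=2g+2$, which is not effectively generated in any degree $m<g^{g/2-2}/6$.
\end{prop}
\begin{proof}
Put $\zeta=e^{\pi i/g}$. The $(g+1)^g$ sums $\sum_{t=0}^{g-1}u_t\zeta^t$, with integers $0\leq u_t\leq g$, lie in a square of side $2g^2$. Cut this square into $g^g$ equal squares. Two of the sums lie in the same one, so there are integers $\varepsilon_0,\dots,\varepsilon_{g-1}$, not all zero, with
$$|\varepsilon_t|\leq g,\qquad \Bigl|\sum_{t=0}^{g-1}\varepsilon_t\zeta^t\Bigr|\leq 3g^{2-g/2}.$$
Extend $\varepsilon$ to $\Z/2g$ by $\varepsilon_{t+g}=-\varepsilon_t$. Then $P=\sum_{t\in\Z/2g}\varepsilon_t\zeta^t$ satisfies $|P|\leq6g^{2-g/2}$.

Let $K$ be a cyclic CM field of degree $2g$, for instance the subfield of this degree in the $p$-th cyclotomic field, for a prime $p\equiv2g+1\pmod{4g}$. Index its embeddings by $\Z/2g$, so that the Galois group acts by translations. Let $U$ be the Hodge structure of weight $2g$ on the vector space $K$ for which the $j$-th eigenline has type $(g+\varepsilon_j,g-\varepsilon_j)$. It is polarized by a trace form $\mathrm{Tr}_{K/\Q}(\beta x\bar y)$, with $\beta$ totally real of suitable signs. The sum $H=\Q(0)\oplus\Q(-1)\oplus U$ satisfies $(*)$.

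Here $G$ is a torus, and $\cM$ consists of the Galois conjugates $\mu_t$ of $\mu$, for $t\in\Z/2g$. By Lemma \ref{cone}(iii) we may identify a character $\lambda$ with the integer-valued function $t\mapsto\langle\lambda,\mu_t\rangle$. The weights of $H$ become the functions $0$, $1$ and $t\mapsto g+\varepsilon_{j+t}$. The effective characters are the non-negative ones.

The rational functions $\varphi$ with $\varphi(t+g)=-\varphi(t)$ form a module of rank one over the field $\Q[x]/(x^g+1)$, where $x$ acts by translation. They are therefore spanned by the translates of $\varepsilon$. Consequently the characters span the space of all functions for which $\varphi(t)+\varphi(t+g)$ is constant. In particular, if $\varphi_0$ is the indicator function of $\{0,\dots,g-1\}$, some positive multiple of $\varphi_0$ is an effective character.

Suppose that $H$ is effectively generated in degree $m$. Then this multiple is a sum of effective characters, each of which is a weight of some $H^{\otimes m}(c)$. Every summand vanishes on $\{g,\dots,2g-1\}$, hence is a multiple of $\varphi_0$. So $w\varphi_0$ is a weight of some $H^{\otimes m}(c)$, for an integer $w\geq1$.

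Now apply the linear form $F(\varphi)=\sum_{t\in\Z/2g}\varphi(t)\zeta^t$. It vanishes on the constants, and its value on $t\mapsto g+\varepsilon_{j+t}$ is $\zeta^{-j}P$. Thus $|F|\leq m|P|$ on the weights of $H^{\otimes m}(c)$. On the other hand, $|F(w\varphi_0)|=2w/|1-\zeta|\geq1$. We conclude that $m|P|\geq1$.
\end{proof}

Note that this proposition concerns Theorem \ref{generation} for abstract Hodge structures. It does not assert that the exponent in Theorem \ref{main0} is necessary.

\section{One Power Implies All Powers}

We first show that tensors of bounded degree determine $G$. In the second subsection we deduce the part of the main theorem which concerns Hodge classes, and in the third we combine this with Theorem \ref{generation}.

\subsection{Equations for the Mumford--Tate group}

\begin{prop}\label{stabilizer}
Let $H$ satisfy $(*)$. If $\gamma\in\GL(H_\C)$ fixes all $G$-invariants in $\T^{r,s}$ for $r+s\leq2M$, then $\gamma\in G(\C)$.
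\end{prop}
\begin{proof}
Call a subrepresentation of $\T^{r,s}_\C$ \emph{small} if $r+s\leq M$. By complete reducibility, a $G$-equivariant map between two small representations is the restriction of an invariant tensor with at most $2M$ factors, and the same is true of a projector onto a small representation. Hence $\gamma$ preserves every small representation and commutes with all $G$-maps between them. We are free to multiply $\gamma$ by elements of $G(\C)$.

The Lie algebra of $G_\C$ is a small representation in $\T^{1,1}_\C$. Since $G$ is connected, $\gamma$ normalizes $G_\C$, and we may assume that it normalizes $B$ and $S$. If $V_\lambda$ is small, $\gamma$ preserves its unique $B$-stable line, so that
$$\lambda(\gamma x\gamma^{-1})=\lambda(x)\qquad\text{for all }x\in S.$$
By Lemma \ref{translation}(i) with $W=H_\C$, this applies to $\lambda=\nu$ and to all the $\lambda=\nu+\chi_i$. It therefore holds for the $\chi_i$, and $\gamma$ centralizes $S$.

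In particular $\gamma$ acts by a scalar on each root space. The simple roots being linearly independent, we can multiply $\gamma$ by an element of $S$ so that it acts trivially on the simple root spaces. It then acts trivially on the opposite root spaces too, because it fixes the coroots. Thus $\gamma$ centralizes $G_\C$. By Schur's lemma it acts by a scalar on every irreducible small representation. Let $z_i$ be the scalar on $U_i$, so that $\gamma e_i=z_ie_i$.

The torus $S$ consists of the diagonal matrices $(x_1,\dots,x_b)$ such that $\prod_i x_i^{a_i}=1$ for all $a$ in the lattice
$$\Lambda=\{a\in\Z^b:\lambda_a=0\}.$$
By Lemma \ref{cone}(iii), $\Lambda$ is defined by the equations $\sum_ia_i\langle\chi_i,\theta\rangle=0$, for $\theta\in\cM$. By Lemma \ref{cone}(i) and Lemma \ref{gordan}, it is generated by its elements with $|a|\leq\ell$. For such an $a$, put
$$W=U_1^{\otimes a_1}\otimes\dots\otimes U_b^{\otimes a_b},$$
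where negative exponents denote powers of the dual. Then $0$ is a weight of $W$, and $\gamma$ acts on $W$ by $\prod_iz_i^{a_i}$. Lemma \ref{translation}(i) provides a $G$-equivariant embedding $V_\nu\to V_\nu\otimes W$. Both sides are small, so this embedding commutes with $\gamma$. Comparing the scalars by which $\gamma$ acts on the two sides gives $\prod_iz_i^{a_i}=1$. Hence $\gamma\in S$.
\end{proof}

\subsection{The usual Hodge conjecture}

Let $X$ be connected, smooth and projective of dimension $n\geq1$, and take $H=H^*(X)$. Then $H^*(X^m)=H^{\otimes m}$ and $H^\vee=H(n)$. We call a finite direct sum of Hodge structures $H^{\otimes m}(j)$ a \emph{tensor space} of $X$.

\begin{prop}\label{HC}
Assume the usual Hodge conjecture for $X^{2M}$. Then every morphism of Hodge structures between tensor spaces of $X$ is algebraic.
\end{prop}
\begin{proof}
By Lemma \ref{support}(ii), the Hodge conjecture holds for $X^m$ whenever $m\leq2M$. The case $m=2$ gives the Lefschetz standard conjecture for $X$. It follows that this conjecture holds for all powers of $X$, and that their K\"unneth projectors are algebraic \cite{Kl}.

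Let $\cA$ be the category whose objects are the images of algebraic idempotents of tensor spaces, and whose morphisms are the restrictions of algebraic maps. It is known that $\cA$ is then Tannakian (\cite{Kl} \cite{Ja}). We recall the argument, using adjoint correspondences as in Fu \cite[\S\S4.2--4.3]{Fu}.

Polarize the cohomology of the powers of $X$ by means of their Lefschetz decompositions. Under the Lefschetz standard conjecture, the adjoint $u^\dagger$ of an algebraic map $u$ is algebraic. Since a polarization is non-degenerate on every sub-Hodge structure, we have
$$\Ker\bigl((u^\dagger u)^2\bigr)=\Ker(u^\dagger u)=\Ker u,\qquad \im u=(\Ker u^\dagger)^\perp.$$
The orthogonal projectors onto $\Ker u$ and $\im u$ are therefore polynomials in $u^\dagger u$ and in $uu^\dagger$ respectively, and they are algebraic. Thus $\cA$ is abelian, and its forgetful functor to vector spaces is exact and faithful.

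The K\"unneth projectors allow us to remove the Koszul signs, so the ordinary permutations of the factors of $H^{\otimes m}$ are algebraic. So are the evaluation and coevaluation maps for $H^\vee=H(n)$. Finally, the maps $1\mapsto h$ and $x\mapsto\int_Xx\,h^{n-1}$ make $\Q(-1)$ a direct summand of $H$ in $\cA$. So $\cA$ is a neutral Tannakian category generated by $H$.

By Tannakian duality \cite[Theorem 2.11]{DM}, $\cA$ is the category of representations of an algebraic subgroup $G'\subset\GL(H)$. Algebraic maps are morphisms of Hodge structures, so $G\subset G'$. The $G$-invariants in $\T^{r,s}=H^*(X^{r+s})(ns)$ are Hodge classes. For $r+s\leq2M$ they are algebraic by hypothesis, hence fixed by $G'$. Proposition \ref{stabilizer} gives $G'=G$. Every $G$-equivariant map between tensor spaces is therefore a morphism of $\cA$.
\end{proof}

\subsection{The proof of the main theorem}

\begin{thm}[=Theorem \ref{main0}]\label{main}
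Let $X$ be a connected smooth complex projective variety with total Betti number $b$, and let $N=2b^{2b+3}$. If the generalized Hodge conjecture holds for $X^N$, then it holds for every power of $X$, and for every variety motivated by $X$.
\end{thm}
\begin{proof}
We may assume $\dim X\geq1$, so that $H=H^*(X)$ satisfies $(*)$ and $N=2M$. The hypothesis contains the usual Hodge conjecture for $X^{2M}$, so Proposition \ref{HC} applies. By Lemma \ref{support}(ii), it also gives Conjecture \ref{GHC} for $X^M$.

Let $Z$ be a connected variety motivated by $X$, for instance a power of $X$. Choose a tensor space $T$ and a surjective algebraic map $\phi:T\to H^*(Z)$. Let $L\subset H^k(Z)$ be a sub-Hodge structure of Hodge coniveau at least $c$. Taking the union of finitely many supports, we reduce to the case where $L$ is irreducible. By semisimplicity there is a sub-Hodge structure $L'\subset T$ which $\phi$ maps isomorphically onto $L$.

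The Hodge structure $L'(c)$ is an irreducible effective object of $\langle H\rangle$. By Theorem \ref{generation} it is a direct summand of some
$$L_1(c_1)\otimes\dots\otimes L_t(c_t)\subset H^{\otimes tM}(c_1+\dots+c_t),$$
where $L_i\subset H^*(X^M)$ is pure of Hodge coniveau at least $c_i$. By semisimplicity again, there is a morphism of Hodge structures
$$\psi:H^{\otimes tM}(c_1+\dots+c_t)\to T(c)$$
which maps this tensor product onto $L'(c)$. It is algebraic by Proposition \ref{HC}.

Conjecture \ref{GHC} for $X^M$ and Lemma \ref{support}(i) provide smooth projective varieties $Y_i$ and algebraic maps
$$u_i:H^*(Y_i)\to H^{\otimes M}(c_i)$$
whose images contain $L_i(c_i)$. Put $Y=Y_1\times\dots\times Y_t$, and consider the composition
$$H^*(Y)\xrightarrow{\ u_1\otimes\dots\otimes u_t\ }H^{\otimes tM}(c_1+\dots+c_t)\xrightarrow{\ \psi\ }T(c)\xrightarrow{\ \phi\ }H^*(Z)(c).$$
It is algebraic, and its image contains $L(c)$. By Lemma \ref{support}(i), $L$ is supported in codimension $c$.
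\end{proof}

\section{Final Remarks}

\begin{rmk}[Hypersurfaces of odd dimension]
For a given Mumford--Tate group, the method can give a much shorter list of conditions. Let $X$ be a smooth hypersurface of odd dimension $n$, with $\dim H^n(X)=2g>0$ and $G=\GSp(H^n(X))$. By the first fundamental theorem for the symplectic group, the Hodge classes on the powers of $X$ are generated by the hyperplane class and the K\"unneth components of the diagonals. So the conclusion of Proposition \ref{HC} holds unconditionally.

Since $G$ is split, $\cM$ is a single Weyl orbit, and $\lambda\mapsto\min_{\theta\in\cM}\langle\lambda,\theta\rangle$ is additive on dominant weights. Let $p_1\leq\dots\leq p_{2g}$ be the weights of $\mu$ on $H^n(X)$, and put $c_k=p_1+\dots+p_k$. The effective highest weights are then generated by that of $\Q(-1)$ and by those of the primitive parts of $(\bigwedge^kH^n(X))(c_k)$, for $1\leq k\leq g$. The proof of Theorem \ref{main} now shows that the generalized Hodge conjecture for all powers of $X$ is equivalent to the $g$ statements
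$$\textstyle\bigwedge^kH^n(X)\subset H^{kn}(X^k)\ \text{ is supported in codimension }c_k,\qquad 1\leq k\leq g.$$
\end{rmk}

\begin{rmk}[Geometric realizations]
Conjecture \ref{GHC} implies that an effective Tate twist of a sub-Hodge structure of the cohomology of a smooth projective variety again occurs in the cohomology of such a variety. This consequence, noted by Grothendieck \cite{Gr}, is open as well. Theorem \ref{generation} applies to it without any hypothesis on algebraic cycles. If the finitely many Hodge structures $E_c\subset H^*(X^M)(c)$ occur in the cohomology of varieties $Y_c$, then every irreducible effective object of $\langle H^*(X)\rangle$ occurs in the cohomology of a power of the single variety $\bigsqcup_cY_c$. Thus, if such realizations exist at all for the powers of $X$, one auxiliary variety is enough.
\end{rmk}

\end{document}
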